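\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Sig}{\mathbf{\Sigma}^0}
\newcommand{\Pii}{\mathbf{\Pi}^0}
\newcommand{\Del}{\mathbf{\Delta}^0}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\chiDP}{\chi^{\mathrm{DP}}_B}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Borel Correspondence Colorings of Graphs Generated by Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest finite Borel correspondence chromatic number of a graph generated by $n$ Borel functions is $n^{2-o(1)}$. In particular, the $2n+1$ problem of Kechris, Solecki and Todor\v{c}evi\'c has a negative answer for correspondence colorings. The lower bound comes from a version of Wadge's lemma for functions with $\ell$ values, in which one reduction is replaced by $O(\sqrt{\ell\log\ell})$ of them. The graphs that witness it are Borel bipartite and have Borel list colorings from lists of size $n+1$.
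\end{abstract}

\maketitle

\section{Introduction}

Graphs generated by finitely many functions have served as a test case for Borel combinatorics since the paper of Kechris, Solecki and Todor\v{c}evi\'c \cite{kst}. Given Borel functions $f_1,\dots,f_n$ on a standard Borel space, the graph $\G$ that they \emph{generate} joins distinct points $v,w$ whenever $f_j(v)=w$ or $f_j(w)=v$ for some $j$. Every finite subgraph of $\G$ has a vertex of degree at most $2n$, so $\G$ can be colored with $2n+1$ colors. Its \emph{Borel chromatic number} $\chi_B(\G)$, on the other hand, may be infinite already for $n=1$. The \emph{$2n+1$ problem} asks whether $\chi_B(\G)\le 2n+1$ as soon as $\chi_B(\G)$ is finite; see \cite[Problem~4.9]{kst} for bounded-to-one functions and \cite[Problem~5.8]{km} for the general form.

The answer is positive for $n=1$ \cite{kst} and for $n=2$ \cite{pal}, and Chen \cite{chen} recently gave a positive answer for bounded-to-one functions. For arbitrary functions, Palamourdas \cite{pal} proved the upper bound $\binom{n+2}{2}$, Meehan and Palamourdas \cite{mp} lowered it by $2$ for $n\ge 4$, and a subquadratic bound was obtained in \cite{subq}. Randomized and Baire measurable forms of the problem are treated in \cite{bhsw,baire}. In the other direction, the determinacy method of Marks \cite{marks} shows that $2n+1$ colors can be necessary even for acyclic graphs.

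The greedy argument behind the number $2n+1$ uses only that a colored vertex forbids one color at each neighbor. Its natural setting is therefore the \emph{correspondence colorings}, or \emph{DP-colorings}, of Dvo\v{r}\'ak and Postle \cite{dp}, which also appear in \cite{baire}. Write $[\ell]=\{1,\dots,\ell\}$. A \emph{correspondence of size $\ell$} on $\G$ assigns to each ordered edge $(v,w)$ a permutation $\pi_{v,w}\in\Sym(\ell)$ so that $\pi_{w,v}=\pi_{v,w}^{-1}$. A \emph{$\pi$-coloring} is a map $c$ from the vertices to $[\ell]$ such that
\[
c(v)\ne\pi_{v,w}(c(w))\quad\text{for every edge }(v,w).
\]
The \emph{Borel correspondence chromatic number} $\chiDP(\G)$ is the least $\ell$ such that every Borel correspondence $\pi$ of size $\ell$ has a Borel $\pi$-coloring, and is infinite if there is no such $\ell$. Clearly $\chi_B(\G)\le\chiDP(\G)$. Without the requirement that the coloring be Borel, size $2n+1$ always suffices.

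Our main result answers the $2n+1$ problem for correspondence colorings and determines the true bound up to a logarithmic factor.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item If $\G$ is generated by $n$ Borel functions and $\chi_B(\G)$ is finite, then
\[\chiDP(\G)\le n^2+n+1.\]
\item For every $n\ge 1000$ there is a graph $\G$, generated by $n$ continuous functions on a compact metrizable space, such that $\chi_B(\G)=2$ and
\[\chiDP(\G)>\frac{n^2}{30000\ln n}.\]
\end{enumerate}
\end{thm}

Part (i) is elementary, and the content of the theorem is (ii). We are not aware of an earlier lower bound in the literature that exceeds $2n+1$.

\medskip

We deduce (ii) from a statement about Borel functions that does not mention graphs. Let $X=\prod_{k\in\N}A_k$, where each $A_k$ is finite and nonempty. A map $\varphi:X\to X$ is \emph{Lipschitz} if $\varphi(x)\rest k$ depends only on $x\rest k$, for every $k$. By Wadge's lemma, every finite family of Borel functions $X\to\{0,1\}$ has a member that is Lipschitz reducible to each of the others, up to exchanging the two values. For functions with more values we prove the following.

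\begin{thm}\label{thm:cover}
Let $\ell\ge3$ and $n\ge 72\lceil\sqrt{2\ell\ln\ell}\,\rceil$, and let $\F$ be a finite nonempty family of Borel functions $X\to[\ell]$. Then some $F\in\F$ has the following property. For all $G_1,\dots,G_n\in\F$ there are $\sigma_1,\dots,\sigma_n\in\Sym(\ell)$ and Lipschitz maps $\varphi_1,\dots,\varphi_n:X\to X$ such that
\[
F(x)\in\{\sigma_i(G_i(\varphi_i(x))):i\in[n]\}\quad\text{for every }x\in X.
\]
\end{thm}

With $n=\ell$ this would be trivial, using constant maps $\varphi_i$. The proof of Theorem~\ref{thm:main} shows that it fails, for suitable $X$, when $n^2+n+1\le\ell$.

The idea is to look at the lowest complexity at which the value of some $F\in\F$ can be narrowed down to fewer than $s\approx\sqrt{\ell\log\ell}$ candidates. Below this complexity, Borel determinacy shows that each $G_i$ can be steered to any color in some set of size $s$. Random permutations spread these sets over $[\ell]$, so that the candidates for $F(x)$ can be matched with distinct indices $i$. The work lies in closing the gap between the complexity that $F$ requires and the complexity that the $G_i$ can handle, at the cost of only a constant factor in $n$.

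\begin{remark}[Ordinary and list colorings]\label{rem:list}
Theorem~\ref{thm:main} does not decide the $2n+1$ problem for ordinary colorings, as our graphs are Borel bipartite. They even have Borel list colorings from lists of size $n+1$ (Proposition~\ref{pr:list}). So Borel list colorings and Borel correspondence colorings of these graphs differ almost quadratically. It also follows that a bound $\chi_B(\G)\le n^{2-\varepsilon}$ cannot be proved by a method that applies equally to all correspondences.
\end{remark}

\begin{remark}[Sources of the ingredients]
The use of determinacy to obtain lower bounds for Borel colorings is due to Marks \cite{marks}. The closure properties studied in Section~\ref{sec:classes} belong to the analysis of the Wadge hierarchy by Wadge \cite{wadge} and Louveau \cite{louveau}. The Wadge degrees of Borel functions with finitely many values were described completely by Kihara and Montalb\'an \cite{kimo}; we do not use that description. Lemma~\ref{lem:online} is due to Feldman, Friedman and Pippenger \cite{ffp}. Eliminating one candidate from every small set, as in Lemma~\ref{lem:window}, is reminiscent of the nonspeedup theorem from the theory of bounded queries \cite{bggo}.
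\end{remark}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:match} and~\ref{sec:classes} contain the combinatorial and the descriptive set-theoretic preparations, respectively. We prove Theorem~\ref{thm:cover} in Section~\ref{sec:cover} and Theorem~\ref{thm:main} in Section~\ref{sec:color}. Some questions are collected in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:cover}, we fix $X=\prod_kA_k$ as above and an integer $\ell\ge3$, and we set
\[
s=\lceil\sqrt{2\ell\ln\ell}\,\rceil,\qquad m=24s.
\]
Note that $3\le s\le\ell$. Elements of $[\ell]$ are called \emph{colors}, and a \emph{window} is a set of exactly $s$ colors.

Since $X$ is zero-dimensional, every $\Sig_\xi$ subset of $X$, for $1\le\xi<\omega_1$, is an increasing union of countably many $\Del_\xi$ sets. Hence, if $U=\bigcup_kU_k$ with each $U_k\in\Sig_\xi$, then $U$ can be partitioned into countably many $\Del_\xi$ sets, each contained in some $U_k$. We refer to this as \emph{disjointifying} the cover.

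We use Borel determinacy \cite[Theorem~20.5]{kechris} and the following two standard results.

\begin{thm}[Wadge; {\cite[Theorem~21.14]{kechris}}]\label{thm:wadge}
If $A,B\subseteq X$ are Borel, then $B$ is a continuous preimage of $A$, or $A$ is a continuous preimage of $X\setminus B$.
\end{thm}

\begin{thm}[Kuratowski; {\cite[Theorem~22.18]{kechris}}]\label{thm:kur}
Given countably many $\Del_\xi$ subsets of $X$, there is a finer Polish topology on $X$ in which they are all clopen and whose open sets are $\Sig_\xi$ in the original topology.
\end{thm}

Finally, we note that if every Borel correspondence of size $\ell$ on a graph has a Borel coloring, then the same holds for size $\ell+1$. Indeed, each permutation of $[\ell+1]$ induces a partial bijection of $[\ell]$, which extends uniquely to a permutation of $[\ell]$. So a single Borel correspondence of size $\ell$ without a Borel coloring shows that $\chiDP(\G)>\ell$.

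\section{Online matchings}\label{sec:match}

Let $H$ be a bipartite graph between the colors $[\ell]$ and the indices $[m]$, and write $N(A)$ for the set of neighbors of $A\subseteq[\ell]$. We call $H$ \emph{flexible} if there is a rule of the following kind. Up to $s$ distinct colors arrive one at a time. Knowing only the colors that have arrived so far, the rule assigns to each new color a neighbor that has not been used before. In particular, in a flexible graph every set of at most $s$ colors can be matched into $[m]$.

\begin{lem}[\cite{ffp}]\label{lem:online}
If $|N(A)|\ge2|A|$ whenever $|A|\le2s$, then $H$ is flexible.
\end{lem}

\begin{proof}
Let $M$ be the set of colors served so far and $B$ the set of indices used. We maintain the inequality
\[
\delta(A):=|N(A)\setminus B|-|A\setminus M|\ge0\quad\text{for all $A$ with }|A|\le2s,
\]
which holds at the start. Suppose that $|B|=|M|<s$ and a color $a\notin M$ arrives. Call $A$ \emph{tight} if $|A|\le2s$ and $\delta(A)=0$. Since $\delta(A)\ge|A|-|B|$, tight sets have fewer than $s$ elements. As $\delta$ is submodular, the union of two tight sets is tight. So the union $C$ of all tight sets not containing $a$ is tight, and
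\[
0\le\delta(C\cup\{a\})=|N(\{a\})\setminus(B\cup N(C))|-1 .
\]
Assign to $a$ an index in $N(\{a\})\setminus(B\cup N(C))$. This does not lower $\delta(A)$ if $a\in A$ or if $A$ is tight, and it lowers $\delta(A)$ by at most $1$ otherwise.
\end{proof}

\begin{lem}\label{lem:team}
Let $R\ge1$, and let $S_{i,t}$ be a window for all $i\in[m]$ and $t\in[R]$. For $\sigma_1,\dots,\sigma_m\in\Sym(\ell)$, let $H_t$ be the graph that joins a color $a$ to an index $i$ if $a\in\sigma_i(S_{i,t})$. Then the permutations can be chosen so that $H_t$ is flexible for at least $\lceil R/2\rceil$ values of $t$.
\end{lem}

\begin{proof}
Choose the permutations uniformly and independently. It is enough to show that each $H_t$ is flexible with probability at least $1/2$. Put $d=ms/\ell\ge48\ln\ell$ and $k_0=\lceil\ell/s\rceil$. Let $A$ be a set of $k$ colors, where $1\le k\le k_0$. As $ks/\ell\le2$, each index lies in $N(A)$ with probability at least
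\[
1-(1-s/\ell)^k\ge1-e^{-ks/\ell}\ge \frac{ks}{3\ell},
\]
and these events are independent. By the Chernoff bound, $|N(A)|\le dk/6$ has probability at most $e^{-dk/24}\le\ell^{-2k}$. Since $\sum_{k\ge1}\ell^k\ell^{-2k}\le1/2$, with probability at least $1/2$ we have $|N(A)|\ge d|A|/6\ge2|A|$ for all $A$ with $|A|\le k_0$. In that event, every $A$ with $k_0<|A|\le2s$ satisfies $|N(A)|\ge dk_0/6\ge m/6=4s$. Now apply Lemma~\ref{lem:online}.
\end{proof}

\section{Classes of Borel sets}\label{sec:classes}

A \emph{class} is a Boolean algebra $\Gamma$ of Borel subsets of $X$ that contains the clopen sets and is closed under preimages by continuous maps $X\to X$. A \emph{$\Gamma$-function} is a function from $X$ to a finite set whose fibers lie in $\Gamma$.

Let $1\le\xi<\omega_1$ and $U\in\Sig_\xi$. A function from $U$ to a finite set is \emph{$\xi$-locally $\Gamma$} if $U$ is a countable union of $\Sig_\xi$ sets, on each of which the function agrees with some $\Gamma$-function. We say that $\Gamma$ is \emph{$\xi$-complete} if every $\xi$-locally $\Gamma$ function defined on all of $X$ is a $\Gamma$-function. A $\xi$-complete class contains $\Del_\xi$, and it is $\eta$-complete for all $\eta\le\xi$. By compactness, every class is $1$-complete.

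When a function $h$ on $X$ is under discussion, we call $B\subseteq X$ \emph{good} if $h$ agrees on $B$ with a $\Gamma$-function.

\begin{lem}\label{lem:level}
If a class $\Gamma$ does not contain all Borel sets, then there is a largest $\xi<\omega_1$ such that $\Gamma$ is $\xi$-complete. For this $\xi$, either $\Gamma=\Del_\xi$ or $\Sig_\xi\subseteq\Gamma$.
\end{lem}

\begin{proof}
The class $\Gamma$ fails to be $\xi$-complete for some $\xi<\omega_1$. So, for the first assertion, it suffices to show that if $\lambda$ is a limit ordinal and $\Gamma$ is $\eta$-complete for all $\eta<\lambda$, then $\Gamma$ is $\lambda$-complete.

Let $h$ be $\lambda$-locally $\Gamma$ on $X$. Then $X=\bigcup_kB_k$ for good sets $B_k\in\Del_{\eta_k}$ with $\eta_k<\lambda$. By Theorem~\ref{thm:kur}, there is a finer Polish topology $\tau_k\subseteq\Sig_{\eta_k}$ in which $B_k$ is clopen. Let $d_k$ be a complete metric for $\tau_k$. Observe that if $\eta<\lambda$ and a set $C\in\Del_\eta$ is a countable union of good $\Del_\eta$ sets, then $C$ is good. Indeed, the function that equals $h$ on $C$ and is constant off $C$ is $\eta$-locally $\Gamma$.

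Suppose that $X$ is not good. We choose sets $C_0\supseteq C_1\supseteq\cdots$ in $\bigcup_{\eta<\lambda}\Del_\eta$, none of them good, such that $C_k\cap B_k=\emptyset$ and $C_k$ has $d_j$-diameter at most $2^{-k}$ for all $j\le k$. To see that this is possible, put $C_{-1}=X$. Then $C_{k-1}$ is the union of the good set $C_{k-1}\cap B_k$ and countably many sets that avoid $B_k$ and have the required diameters. All of these can be taken from a single $\Del_\eta$ with $\eta<\lambda$, so one of them is not good.

Pick $x_k\in C_k$. For each $j$, the sequence $(x_k)$ converges in $\tau_j$ to a point outside $B_j$. This point is also the limit in the original topology, so it does not depend on $j$. It therefore lies outside $\bigcup_jB_j=X$, which is absurd. Thus $h$ is a $\Gamma$-function.

For the second assertion, suppose that $\Gamma\neq\Del_\xi$. As $\Gamma\supseteq\Del_\xi$ is closed under complements, it contains a set $A\notin\Pii_\xi$. By Theorem~\ref{thm:wadge}, every $\Sig_\xi$ set is a continuous preimage of $A$.
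\end{proof}

We call this ordinal $\xi$ the \emph{level} of $\Gamma$. From now on, \emph{locally $\Gamma$} means $\xi$-locally $\Gamma$, where $\xi$ is the level of $\Gamma$.

\begin{defn}
Let $S_1,\dots,S_r$ be finite nonempty sets. A \emph{schedule} of \emph{length} $r$ and \emph{shape} $(S_1,\dots,S_r)$ consists of $\Sig_\xi$ sets $U_1\supseteq\dots\supseteq U_r$ and locally $\Gamma$ functions $h_j:U_j\to S_j$. Its \emph{output} is the function on $U_1$ that equals $h_j$ on $U_j\setminus U_{j+1}$, where $U_{r+1}=\emptyset$. The schedule is \emph{total} if $U_1=X$. Let $\Gamma^+$ be the collection of sets whose indicator function is the output of a total schedule.
\end{defn}

A schedule whose shape is a subsequence of $\mathbf S$ can be turned into one of shape $\mathbf S$ with the same output. At each omitted position $j$, going from right to left, take $U_j=U_{j+1}$ and let $h_j$ be constant. We use this padding without further mention.

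\begin{lem}\label{lem:plus}
Let $\Gamma$ be a class that does not contain all Borel sets. Then $\Gamma^+$ is a class that properly contains $\Gamma$, and every $\Gamma^+$-function is the output of a total schedule.
\end{lem}

\begin{proof}
Outputs of total schedules are Borel. They include the $\Gamma$-functions, and they are closed under composition with continuous maps $X\to X$ on the right and with arbitrary maps on the left. We check that they are also closed under pairing. Given total schedules $(U_a,h_a)_{a\le r}$ and $(U'_b,h'_b)_{b\le r'}$, put
\[
W_j=\bigcup_{a+b=j+1}U_a\cap U'_b\qquad(1\le j\le r+r'-1).
\]
Disjointify this cover of $W_j$, and use the function $(h_a,h'_b)$ on a piece assigned to $U_a\cap U'_b$. If $x\in W_j\setminus W_{j+1}$ lies in such a piece, then $x\notin U_{a+1}$ and $x\notin U'_{b+1}$. So the output of the new schedule is the pair of the two given outputs. It follows that $\Gamma^+\supseteq\Gamma$ is a class and that every $\Gamma^+$-function is the output of a total schedule.

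Assume that $\Gamma^+=\Gamma$. We reach a contradiction by showing that $\Gamma$ is $(\xi+1)$-complete. Let $h$ be $(\xi+1)$-locally $\Gamma$ on $X$, so that $X=\bigcup_kB_k$ for good sets $B_k\in\Pii_\xi$. Each $B_k$ is a countable intersection of $\Del_\xi$ sets. Hence Theorem~\ref{thm:kur} gives a finer Polish topology $\tau\subseteq\Sig_\xi$ in which every $B_k$ is closed.

Let $U$ be the union of all good $\tau$-open sets. Countably many of them cover $U$, so $h\rest U$ is locally $\Gamma$. Schedules with the sets $X\supseteq U$ now show that $U\in\Gamma^+=\Gamma$ and that $U$ is good. If $U\ne X$, then the Baire category theorem yields $k$ and a $\tau$-open set $V$ with $\emptyset\ne V\setminus U\subseteq B_k$. Since $U$ and $B_k$ are good and $U\in\Gamma$, the set $V$ is good. This contradicts $V\not\subseteq U$. So $X=U$ is good.
\end{proof}

\section{Covering one Borel function by others}\label{sec:cover}

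In this section we prove Theorem~\ref{thm:cover}. Fix the family $\F$. We may assume that $n=3m$, as further indices can be ignored. Divide $[n]$ into three \emph{teams} of $m$ indices each. We say that $F\in\F$ is \emph{covered} if it has the property stated in the theorem.

An \emph{envelope} for $F$ is a function $L$ that assigns to each $x\in X$ a set of fewer than $s$ colors, such that $F(x)\in L(x)$. It is a \emph{$\Gamma$-envelope} if it is a $\Gamma$-function.

\subsection{Continuous envelopes}

\begin{prop}\label{pr:cont}
If some member of $\F$ has a continuous envelope, then some member of $\F$ is covered.
\end{prop}

\begin{proof}
By compactness, there is a least $k$ such that some $F\in\F$ has an envelope $L$ for which $L(x)$ depends only on $x\rest k$. Let $G_1,\dots,G_n\in\F$. If $k=0$, then $F$ takes fewer than $s$ values, and constant maps $\varphi_i$ with suitable permutations do the job.

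Let $k\ge1$. By minimality, for each $i\in[m]$ there are a sequence $p_i$ of length $k-1$ and a window $S_i$ such that $G_i$ takes every value in $S_i$ on the extensions of $p_i$. Apply Lemma~\ref{lem:team} with $R=1$, and fix a matching in $H_1$ for every set of fewer than $s$ colors. Let $\varphi_i(x)$ be an extension of $p_i$ that depends only on $L(x)$ and satisfies $\sigma_i(G_i(\varphi_i(x)))=a$ whenever $i$ is matched with the color $a\in L(x)$. The first $k-1$ coordinates of $\varphi_i(x)$ are constant, and the others depend only on $x\rest k$. So $\varphi_i$ is Lipschitz. Since $F(x)\in L(x)$, the function $F$ is covered.
\end{proof}

\subsection{The critical class}

For the rest of the section, assume that no member of $\F$ has a continuous envelope. Consider the classes $\Gamma$ such that no member of $\F$ has a $\Gamma$-envelope. The class of clopen sets is one of them. An envelope has finitely many fibers, so the union of a chain of such classes is again such a class. By Zorn's lemma we may fix a maximal one, $\Gamma$.

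The class $\Gamma$ does not contain all Borel sets, because $x\mapsto\{F(x)\}$ is a Borel envelope for $F$. Let $\xi$ be its level. By Lemma~\ref{lem:plus} and maximality,
\begin{equation}\tag{$*$}\label{eq:star}
\text{some member of $\F$ has an envelope that is the output of a total schedule.}
\end{equation}
We always take the functions in such a schedule to have values in the collection of sets of fewer than $s$ colors.

Let $\mathbf S$ be a finite sequence of nonempty sets of colors. We say that $G\in\F$ is \emph{avoidable in shape $\mathbf S$} if there is a total schedule of shape $\mathbf S$ whose output differs from $G$ at every point. Otherwise $G$ is \emph{unavoidable in shape $\mathbf S$}.

\begin{lem}\label{lem:window}
Every $G\in\F$ is unavoidable in shape $(S)$ for some window $S$.
\end{lem}

\begin{proof}
Suppose not. Since $\Gamma$ is $\xi$-complete, for each window $S$ there is a $\Gamma$-function $g_S:X\to S$ that differs from $G$ everywhere. The set $L(x)=[\ell]\setminus\{g_S(x):S\text{ a window}\}$ contains $G(x)$ and includes no window. So $L$ is a $\Gamma$-envelope for $G$, a contradiction.
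\end{proof}

\begin{lem}\label{lem:follow}
Let $G$ be unavoidable in shape $\mathbf S$, and let $h:U\to[\ell]$ be the output of a schedule of shape $\mathbf S$, not necessarily total. Then there is a Lipschitz map $\varphi:X\to X$ such that $G(\varphi(x))=h(x)$ for all $x\in U$.
\end{lem}

\begin{proof}
In round $k$ of a game, Player~I plays $x(k)\in A_k$ and then Player~II plays $y(k)\in A_k$. Player~II wins if $x\notin U$ or $G(y)=h(x)$. This game is Borel, hence determined. A winning strategy for Player~I gives a continuous map $\psi:X\to X$ with $\psi(y)\in U$ and $h(\psi(y))\ne G(y)$ for all $y$. The pullback of the schedule along $\psi$ would then be a total schedule witnessing that $G$ is avoidable in shape $\mathbf S$. So Player~II has a winning strategy, and it defines $\varphi$.
\end{proof}

It is important that the schedule in Lemma~\ref{lem:follow} need not be total. This allows the three teams to work one after another. For $R\ge1$ we have $R+1\le3\lceil R/2\rceil$, so we can divide $[R+1]$ into three intervals of at most $\lceil R/2\rceil$ elements and put one team in charge of each.

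By Lemma~\ref{lem:level}, there are two cases to consider.

\subsection{The case $\Sig_\xi\subseteq\Gamma$}

Let $R$ be the largest $r$ such that every member of $\F$ is unavoidable in some shape consisting of $r$ windows. By Lemma~\ref{lem:window}, the value $r=1$ qualifies. To see that there is a largest value, let $(V_j,L_j)_{j\le r_0}$ be a schedule as in \eqref{eq:star}. For any windows $S_1,\dots,S_{r_0}$, the functions $x\mapsto\min(S_j\setminus L_j(x))$ on $V_j$ show that the corresponding member of $\F$ is avoidable in shape $(S_1,\dots,S_{r_0})$. Hence only values $r<r_0$ qualify.

Fix $F\in\F$ that is avoidable in every shape consisting of $R+1$ windows.

\begin{lem}\label{lem:rounds}
The function $F$ has an envelope that is the output of a total schedule of length $R+1$.
\end{lem}

\begin{proof}
For each sequence $w$ of $R+1$ windows, fix a total schedule $(U^w_j,g^w_j)_{j\le R+1}$ of shape $w$ whose output differs from $F$ everywhere, and put $U^w_{R+2}=\emptyset$. For a sequence $v$ of at most $R+1$ windows, let
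\[
U^v=\bigcup\{U^w_{R+2-|v|}: v\text{ is a final segment of }w\}.
\]
For $1\le j\le R+2$, let
\[
V_j=\bigcap\{U^v:R+2-j\le|v|\le R+1\}.
\]
These are $\Sig_\xi$ sets, and $X=V_1\supseteq\dots\supseteq V_{R+2}=\emptyset$.

Fix $j\le R+1$. By disjointifying, we can partition $V_j$ into countably many $\Sig_\xi$ sets $P$ with the following property. For each $v$ of length $R+2-j$ there is a sequence $w=w_P(v)$ ending in $v$ such that $P\subseteq U^w_j$ and $g^w_j$ agrees on $P$ with a $\Gamma$-function. For $x\in P$, let
\[
K(x)=[\ell]\setminus\{g^w_j(x): w=w_P(v)\text{ for some }v,\text{ and }x\notin U^w_{j+1}\}.
\]
Each deleted color is the output at $x$ of one of our schedules, so $F(x)\in K(x)$. Put $L_j(x)=K(x)$ if $|K(x)|<s$, and $L_j(x)=\emptyset$ otherwise. The sets $U^w_{j+1}$ belong to $\Sig_\xi\subseteq\Gamma$, so $L_j$ agrees on $P$ with a $\Gamma$-function. Thus $L_j$ is locally $\Gamma$ on $V_j$.

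It remains to check that $|K(x)|<s$ for $x\in P\setminus V_{j+1}$. For such $x$ there is a sequence $u$ of length $R+1-j$ with $x\notin U^u$. Given a window $S$, let $w=w_P(S^\frown u)$. Then $x\notin U^w_{j+1}$, since $U^w_{j+1}\subseteq U^u$. So the color $g^w_j(x)\in S$ has been deleted, and $K(x)$ includes no window.
\end{proof}

\begin{prop}\label{pr:big}
If $\Sig_\xi\subseteq\Gamma$, then $F$ is covered.
\end{prop}

\begin{proof}
Let $(V_j,L_j)_{j\le R+1}$ be given by Lemma~\ref{lem:rounds}, and let $G_1,\dots,G_n\in\F$. For each $i$, choose a shape $(S_{i,1},\dots,S_{i,R})$ of windows in which $G_i$ is unavoidable.

Consider one team, in charge of the interval $J\subseteq[R+1]$. Choose its permutations $\sigma_i$ by Lemma~\ref{lem:team}, and choose an increasing map $t:J\to[R]$ such that each $H_{t(j)}$ is flexible. Fix a matching in $H_{t(j)}$ for every set of fewer than $s$ colors. For $i$ in the team, $j\in J$ and $x\in V_j$, put $h_{i,j}(x)=\sigma_i^{-1}(a)$ if $i$ is matched with $a\in L_j(x)$. If $i$ is unmatched, put $h_{i,j}(x)=\min S_{i,t(j)}$. Then $(V_j,h_{i,j})_{j\in J}$ is a schedule whose shape is a subsequence of $(S_{i,1},\dots,S_{i,R})$. Let $\varphi_i$ be the Lipschitz map that Lemma~\ref{lem:follow} provides for it. If $J$ is empty, the maps $\varphi_i$ are arbitrary.

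Now let $x\in X$, say $x\in V_j\setminus V_{j+1}$. The color $F(x)\in L_j(x)$ is matched with some index $i$ of the team in charge of $j$. For this index, $\sigma_i(G_i(\varphi_i(x)))=\sigma_i(h_{i,j}(x))=F(x)$.
\end{proof}

\subsection{The case $\Gamma=\Del_\xi$}

In this case a function is locally $\Gamma$ exactly when its fibers are $\Sig_\xi$. The proof of Lemma~\ref{lem:rounds} no longer applies, and we reveal the candidates for $F(x)$ one at a time instead.

A \emph{block} is a sequence of $s$ distinct colors, and an \emph{$r$-word} is a concatenation of $r$ blocks. We identify a word $w$ with the shape $(\{w(1)\},\dots,\{w(|w|)\})$. A schedule of this shape is simply a decreasing sequence of $\Sig_\xi$ sets $U_q$, and its output at $x$ is $w(q)$ for the largest $q$ with $x\in U_q$.

Let $R\ge0$ be the largest $r$ such that every member of $\F$ is unavoidable in some $r$-word, where $r=0$ qualifies by convention. Again there is a largest value. Indeed, let $(V_j,L_j)_{j\le r_0}$ be as in \eqref{eq:star}, and let $w$ be an $r_0$-word. For $x\in V_j$, let $q_j(x)$ be the first position in the $j$th block of $w$ whose color is not in $L_j(x)$. For a position $q$ in the $j$th block, put
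\[
U_q=V_{j+1}\cup\{x\in V_j:q_j(x)\ge q\}.
\]
This is a total schedule of shape $w$, and its output on $V_j\setminus V_{j+1}$ is $w(q_j(x))\notin L_j(x)$. So only values $r<r_0$ qualify.

Fix $F\in\F$ that is avoidable in every $(R+1)$-word.

\begin{lem}\label{lem:stream}
There is a map $\alpha:X\to[\ell]^\N$ such that:
\begin{enumerate}[(i)]
\item for each finite sequence $u$, the set of $x$ such that $\alpha(x)$ extends $u$ is $\Sig_\xi$;
\item $F(x)$ occurs infinitely often in $\alpha(x)$;
\item no $(R+1)$-word is a subsequence of $\alpha(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $(R+1)$-word $w$, fix a total schedule $(U^w_q)_q$ of shape $w$ whose output differs from $F$ everywhere. Write $U^w_q$ as an increasing union of $\Del_\xi$ sets $B^w_{q,k}$, $k\in\N$, with $B^w_{1,k}=X$. Let $p^w_k(x)$ be the largest $q$ with $x\in B^w_{q,k}$. This position is nondecreasing in $k$, and for large $k$ the color $w(p^w_k(x))$ is the output of the schedule at $x$. Put
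\[
C_k(x)=[\ell]\setminus\{w(p^w_k(x)):w\text{ is an $(R+1)$-word}\}.
\]
Then $C_k$ has $\Del_\xi$ fibers, and $F(x)\in C_k(x)$ for all large $k$. Let $\alpha(x)$ list the elements of $C_0(x)$ in increasing order, then those of $C_1(x)$, and so on. Properties (i) and (ii) follow.

Suppose that an $(R+1)$-word $w$ is a subsequence of $\alpha(x)$. Then there are $k_1\le\dots\le k_{|w|}$ with $w(q)\in C_{k_q}(x)$. By the definition of $C_{k_q}$, we have $p^w_{k_q}(x)\ne q$. Since $p^w_k(x)$ is nondecreasing and at least $1$, induction gives $p^w_{k_q}(x)>q$ for every $q$. For $q=|w|$ this is impossible.
\end{proof}

\begin{prop}\label{pr:small}
If $\Gamma=\Del_\xi$, then $F$ is covered.
\end{prop}

\begin{proof}
Cut $\alpha(x)$ into consecutive \emph{epochs}, ending an epoch as soon as it contains $s$ distinct colors. Every completed epoch has a block as a subsequence. By Lemma~\ref{lem:stream}, there are therefore at most $R+1$ epochs, and the last one is infinite and contains $F(x)$. Let $G_1,\dots,G_n\in\F$.

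Assume first that $R\ge1$. For each $i$, choose an $R$-word $w_i$ in which $G_i$ is unavoidable, and let $S_{i,t}$ be the set of colors in its $t$th block. For a team in charge of $J\subseteq[R+1]$, choose the permutations $\sigma_i$ and the increasing map $t:J\to[R]$ as in the proof of Proposition~\ref{pr:big}. Fix an online rule for each of the flexible graphs $H_{t(j)}$.

Now read $\alpha(x)$ from left to right. During the $j$th epoch, each color is assigned, at its first occurrence in the epoch, to an index of the team in charge of $j$, by the rule for $H_{t(j)}$. When $i$ receives a color $a$ in this way, it \emph{moves} to the position of $\sigma_i^{-1}(a)$ in block $t(j)$ of $w_i$. An index moves at most once in each epoch and $t$ is increasing, so its successive positions increase.

Let $U_{i,q}$ be the set of $x$ for which $i$ at some time moves to a position $\ge q$. By Lemma~\ref{lem:stream}(i), this set is $\Sig_\xi$. So $(U_{i,q})_q$ is a schedule of shape $w_i$, and its output is the color at the last position of $i$. Let $\varphi_i$ be given by Lemma~\ref{lem:follow}. For each $x$, some index $i$ receives $F(x)$ in the last epoch and never moves again. For this index, $\sigma_i(G_i(\varphi_i(x)))=F(x)$.

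If $R=0$, then there is just one epoch, and one team suffices. By Lemma~\ref{lem:window}, choose windows $S_i$ such that $G_i$ is unavoidable in shape $(S_i)$. Apply Lemma~\ref{lem:team} to these windows, and assign the colors of $\alpha(x)$ by an online rule for $H_1$. Let $U_i$ be the set of $x$ for which $i$ receives a color $a$, and put $h_i(x)=\sigma_i^{-1}(a)$. The fibers of $h_i$ are $\Sig_\xi$, so $(U_i,h_i)$ is a schedule of shape $(S_i)$. We conclude by Lemma~\ref{lem:follow} as before.
\end{proof}

Propositions~\ref{pr:cont}, \ref{pr:big} and~\ref{pr:small} together prove Theorem~\ref{thm:cover}.

\section{Colorings of graphs generated by functions}\label{sec:color}

If $\G$ is generated by $f_1,\dots,f_n$, then the \emph{out-neighbors} of a vertex $v$ are the points $f_j(v)$ that differ from $v$. To check that a coloring is valid, it is enough to compare each vertex with its out-neighbors.

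\subsection{Proof of Theorem~\ref{thm:main}(i)}

We use a two-pass recoloring of the kind familiar from distributed computing (compare \cite{be}). Let $\kappa$ be a Borel proper coloring of $\G$ with values in a finite set of integers, and let $\pi$ be a Borel correspondence of size $n^2+n+1$. Call an out-neighbor $w$ of $v$ \emph{earlier} if $\kappa(w)<\kappa(v)$, and \emph{later} otherwise. Let $e(v)$ be the number of earlier out-neighbors of $v$.

First go through the classes of $\kappa$ in increasing order. Let $M(v)$ consist of the least $n-e(v)+1$ colors that lie outside $\pi_{v,w}(M(w))$ for every earlier out-neighbor $w$. There are enough such colors, because
\[
e(v)(n+1)+n-e(v)+1\le n^2+n+1.
\]
Then go through the classes in decreasing order. Let $c(v)$ be the least color in $M(v)$ that differs from $\pi_{v,w}(c(w))$ for each of the at most $n-e(v)$ later out-neighbors $w$. Both passes have finitely many Borel steps, and $c$ is a $\pi$-coloring. \qed

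\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Let $n\ge1000$ and $\ell=\lfloor n^2/(30000\ln n)\rfloor$. Then $\ell\ge3$ and $2\ell\ln\ell\le n^2/7500$, so that
\[
72\lceil\sqrt{2\ell\ln\ell}\,\rceil\le72(n/86+1)\le n.
\]

Let $X$ be the space of all maps from the nonempty finite sequences over $[n]$ to $\Sym(\ell)$. We view it as $\prod_kA_k$, where the coordinate in $A_k=\Sym(\ell)^{[n]^{k+1}}$ records the values on sequences of length $k+1$. For $x\in X$ and $j\in[n]$, define $x_j\in X$ by $x_j(u)=x(j^\frown u)$.

Let $\G$ be the graph on $(\mathbb Z/4\mathbb Z)\times[n]\times X$ generated by the continuous functions
\[
f_j(a,b,x)=(a+1,\,j,\,x_j),\qquad j\in[n].
\]
The parity of the first coordinate is a proper coloring, so $\chi_B(\G)=2$. The $n$ out-neighbors of a vertex are distinct, and no two vertices are out-neighbors of each other. Hence we obtain a well-defined Borel correspondence of size $\ell$ by setting
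\[
\pi_{v,f_j(v)}=x(\langle j\rangle)\quad\text{for }v=(a,b,x),
\]
and taking inverses on the reversed edges.

Suppose that $c$ is a Borel $\pi$-coloring. Apply Theorem~\ref{thm:cover} to the functions $F_{a,b}(x)=c(a,b,x)$, and let $F_{a,b}$ be the member that it provides. Take $G_j=F_{a+1,j}$ for $j\in[n]$, and obtain permutations $\sigma_j$ and Lipschitz maps $\varphi_j$.

There is a point $x\in X$ such that
\[
x(\langle j\rangle)=\sigma_j\quad\text{and}\quad x_j=\varphi_j(x)\qquad\text{for all }j\in[n].
\]
Indeed, the first condition prescribes coordinate $0$ of $x$. The second prescribes coordinate $k+1$ of $x$ in terms of coordinate $k$ of the points $\varphi_j(x)$, which depends only on coordinates $0,\dots,k$ of $x$. So $x$ can be built by recursion.

Let $v=(a,b,x)$. For some $j$ we have
\[
c(v)=F_{a,b}(x)=\sigma_j(G_j(\varphi_j(x)))=\sigma_j(c(a+1,j,x_j))=\pi_{v,f_j(v)}(c(f_j(v))).
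\]
This contradicts the assumption that $c$ is a $\pi$-coloring. Therefore $\chiDP(\G)\ge\ell+1$, as required. \qed

\subsection{List colorings}

We finish by justifying Remark~\ref{rem:list}. The argument is a form of deferred acceptance \cite{gs}.

\begin{prop}\label{pr:list}
Let $\G$ be generated by $n$ Borel functions, with $\chi_B(\G)\le2$. For every Borel assignment of lists of $n+1$ real numbers to the vertices, $\G$ has a Borel proper coloring that gives each vertex a color from its list.
\end{prop}

\begin{proof}
Fix a Borel bipartition. Vertices on the first side go through their lists in increasing order, and vertices on the second side in decreasing order. Each vertex starts with its first color. At every stage, all vertices that share their current color with an out-neighbor pass to their next color simultaneously.

Suppose that $v$ moves because of an out-neighbor $w$. The colors of $v$ and $w$ change in opposite directions, so they never agree again. Hence $v$ moves at most $n$ times and does not exhaust its list. The limit coloring is Borel. It is proper, since a vertex that eventually shared its color with an out-neighbor would keep moving.
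\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The logarithmic factor}
The logarithm in Theorem~\ref{thm:main}(ii) enters only through Lemma~\ref{lem:team}. We do not know whether it is necessary.

\begin{quest}
Are there graphs generated by $n$ Borel functions with $\chi_B(\G)$ finite and $\chiDP(\G)=\Omega(n^2)$?
\end{quest}

\subsection{Bounded-to-one functions}
The functions in our construction are uncountable-to-one, and the proof uses that a vertex carries no information about the vertices pointing to it. In view of \cite{chen}, the bounded degree case may behave differently.

\begin{quest}
If $\G$ is generated by $n$ bounded-to-one Borel functions, is $\chiDP(\G)\le2n+1$?
\end{quest}

\subsection{List colorings}
The proof of Theorem~\ref{thm:cover} uses arbitrary permutations of the colors, and Proposition~\ref{pr:list} shows that it cannot be transferred to list colorings of bipartite graphs.

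\begin{quest}
Can a graph generated by $n$ Borel functions, with finite Borel chromatic number, require lists of size $n^{2-o(1)}$ for Borel list colorings?
\end{quest}

\end{document}
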